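\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{Finite vanishing rate at vertices and completeness of modes in three-dimensional linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the system of linear elasticity in a three-dimensional cone with Lipschitz section, we prove that a nontrivial solution cannot vanish to infinite order at the vertex, and we estimate its order of vanishing. This is a three-dimensional counterpart of Kozlov's strong zero theorem for plane angles. We also prove that the Papkovich--Fadle modes and the guided modes of a beam with arbitrary Lipschitz section are complete. The lateral surface may be free, clamped or partly clamped. The material may be piecewise isotropic, or anisotropic subject to an explicit condition on its characteristic roots. The proof rests on the fact that, away from a sector about the real axis, the associated operator pencil can degenerate only near a one-dimensional set.
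\end{abstract}

\section{Introduction}

We study an elastic body $\Omega\subset\R^3$ which is either a truncated cone or a semi-infinite beam, with cross section $\omega$. Its lateral surface consists of a free part $\Gamma_N$ and a clamped part $\Gamma_D$, both made of generators. The displacement field satisfies
\begin{equation}\label{eq:I1}
\left\{
\begin{array}{ll}
\operatorname{div}(\CC\nabla u)=0, & \hbox{in }\Omega,\\
(\CC\nabla u)n=0, & \hbox{on }\Gamma_N,\\
u=0, & \hbox{on }\Gamma_D,
\end{array}
\right.
\end{equation}
where $\CC$ is the elasticity tensor and $n$ is the outer normal. The cone describes the material near a vertex of a polyhedral cavity or rigid inclusion. The beam is the setting of Saint-Venant's principle.

Separation of variables gives special solutions, called \emph{modes}. They have the form $|x|^\alpha v(x/|x|)$ in the cone and $e^{\lambda x_3}v(x_1,x_2)$ in the beam, possibly with logarithmic or polynomial factors. Solutions of finite energy have asymptotic expansions in modes \cite{Kondratev,KMR}. This leaves two questions unanswered. Can a nontrivial solution have a trivial expansion, that is, a zero of infinite order, or \emph{strong zero}? Can every solution be approximated by finite sums of modes? The first question is that of strong unique continuation at the boundary, a property which underlies optimal stability estimates for unknown boundaries \cite{ABRV,ARV}. The second concerns the validity of modal methods for end effects and waveguides. Neither follows from the spectral theorem, since the exponents solve a non-selfadjoint eigenvalue problem.

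In the plane, strong zeros were studied by Kozlov, Kondrat'ev and Maz'ya \cite{KKM}. Kozlov \cite{Kozlov} excluded them in every angle, for all elliptic boundary value problems with constant coefficients whose principal part is a power of a second order operator. Completeness in a strip was proved by Gregory \cite{Gregory} for the Papkovich--Fadle modes and by Kirrmann \cite{Kirrmann} for the Lamb modes.

In space, the classical method of Keldysh \cite{Keldysh} and of Agmon and Nirenberg \cite{AN} requires resolvent estimates along rays which divide the complex plane into angles smaller than $\pi/2$. For an isotropic body with smooth section, such estimates follow from ellipticity with a parameter. Completeness theorems for elastic cylinders were obtained in this way by Kostyuchenko and Orazov \cite{KO}; see also Shkalikov \cite[Proposition 12.7]{Shkalikov}. For a Lipschitz section, Korn's inequality only gives estimates in a narrow sector about the imaginary axis. To our knowledge, both questions have remained open in this generality, even for a homogeneous isotropic body with a free lateral surface.

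We answer both. For an isotropic cone of radius one, we prove that a solution whose $L^2$ norm on $\Omega\cap\{|x|<\rho\}$ is $O(\rho^\tau)$ satisfies
\begin{equation}\label{eq:I2}
\|u\|_{L^2(\Omega\cap\{|x|<1/2\})}\leq Ce^{-c\tau^\eta}\|u\|_{L^2(\Omega)}
\end{equation}
for every $\eta\in(0,1)$, where $C,c>0$ do not depend on $u$ or $\tau$. The precise statement, which includes composite and cracked sections, is Theorem \ref{theo:main}. Completeness is established in Theorems \ref{theo:static} and \ref{theo:guided}.

Our proof does not try to show that the operator pencil $\A(\lambda)$ on the section is invertible along further rays. It counts the directions in which invertibility may fail. For $|\lambda|\sim r$ there are $O(r^2)$ of them in general. Away from the real axis, however, an approximate null vector must concentrate within distance $O(1/r)$ of the boundary and of the interfaces. These are curves, so only $O(r)$ directions remain. A determinant of size $O(r)$ then yields bounds of exponential type, and for functions of exponential type a narrow sector is enough. The reduction to a finite determinant is the usual Schur complement, or Grushin, method \cite{SZ}. The combination of exponential resolvent bounds with the maximum principle is familiar from \cite{Keldysh} and from the theory of resonances \cite{TZ}.

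Section \ref{sec:notation} fixes the notation, and Section \ref{sec:results} gives the assumptions and the results. In Section \ref{sec:pencil} we reduce the cone and the beam to a single problem. The vanishing rate is estimated in Section \ref{sec:proof}, by means of a localization estimate (Proposition \ref{prop:loc}), a count of dimensions (Proposition \ref{prop:count}), a propagation of invertibility (Proposition \ref{prop:det}) and a growth estimate (Proposition \ref{prop:growth}). Completeness is proved in Section \ref{sec:complete}.

\section{Notation}\label{sec:notation}

We treat the two geometries together, by means of a surface $\Su\subset\R^3$ with unit normal $\nu$, coordinates $(t,\theta)\in\R\times\Su$ and a number $\kappa$. For the \emph{cone},
\[
\Su=\{|x|=1\},\quad t=-\log|x|,\quad \theta=x/|x|,\quad \nu(\theta)=-\theta,\quad \kappa=\tfrac12 .
\]
For the \emph{beam},
\[
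\Su=\{x_3=0\},\quad t=x_3,\quad \theta=(x_1,x_2,0),\quad \nu(\theta)=e_3,\quad \kappa=0 .
\]
We set $B_h(\theta)=\{\theta'\in\Su : |\theta'-\theta|<h\}$, and we denote discs in $\C$ by $D(z,\rho)$. A \emph{Lipschitz domain} of $\Su$ is a bounded domain which, near each boundary point and in a smooth chart, is the region above a Lipschitz graph.

Vector fields take values in $\C^3$ and are written in Cartesian components. The rows of the matrix $\nabla_{\Su}v$ are the tangential gradients of the components of $v$. For matrices we put
\[
A\cdot B=\sum_{i,j}A_{ij}B_{ij},\qquad |A|^2=A\cdot\overline A,\qquad \widehat A=\tfrac12(A+A^T).
\]
Dot products and duality pairings $\langle\cdot,\cdot\rangle$ are bilinear.

On an open set $\omega\subset\Su$, the symbol $\|v\|$ stands for the $L^2(\omega)$ norm, and
\[
\|v\|_r^2=\|\nabla_{\Su}v\|^2+r^2\|v\|^2,\qquad r\geq1 .
\]
If $V$ is a closed subspace of $H^1(\omega,\C^3)$, the corresponding norm on its dual $V'$ is denoted by $\|\cdot\|_{r,*}$. Thus $\|v\|_1\leq\|v\|_r$ and $\|f\|_{r,*}\leq\|f\|_{1,*}$.

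\section{Boundary value problem and main results}\label{sec:results}

\noindent{\it i) Assumptions on the geometry.}

The section $\omega$ is a connected open subset of $\Su$. There are pairwise disjoint Lipschitz domains $\omega_1,\dots,\omega_J$ such that
\begin{equation}\label{eq:geom}
\bigcup_j\omega_j\subset\omega\subset\bigcup_j\overline{\omega_j}.
\end{equation}
We set $\Sigma=\bigcup_j\partial\omega_j$. Every Lipschitz domain is allowed, and \eqref{eq:geom} also permits slits and interfaces. We denote by $\Omega_T$ the set of points of $\R^3$ with $t>T$ and $\theta\in\omega$, and we put $\Omega=\Omega_0$.

\medskip
\noindent{\it ii) Assumptions on the boundary conditions.}

We fix a closed subspace $V$, invariant under complex conjugation, with
\begin{equation}\label{eq:V}
H^1_0(\omega,\C^3)\subset V\subset H^1(\omega,\C^3).
\end{equation}
A field $u$ on $\Omega$ is \emph{admissible} if it is of class $H^1$ on $\Omega\cap\{a<t<b\}$ whenever $0<a<b<\infty$, and $u(t,\cdot)\in V$ for almost every $t$. The two extreme choices in \eqref{eq:V} give the clamped and the free lateral surface. Mixed and sliding conditions correspond to intermediate spaces.

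\medskip
\noindent{\it iii) Assumptions on the elasticity tensor.}

The real tensor $\CC=(C_{iklm})$ depends only on $\theta$. It has the minor and major symmetries and, for some $c_0>0$,
\begin{equation}\label{eq:convex}
\CC A\cdot A\geq c_0|A|^2\quad\hbox{for every real symmetric matrix }A .
\end{equation}
Its restriction to each $\omega_j$ extends continuously to $\overline{\omega_j}$. For $\zeta\in\C^3$, let $Q(\theta,\zeta)$ be the acoustic matrix, with entries $Q_{il}=\sum_{k,m}C_{iklm}(\theta)\zeta_k\zeta_m$. We assume that there is $\beta\in[0,\pi/4)$ such that
\begin{equation}\label{eq:roots}
\det Q(\theta,\xi+p\,\nu(\theta))=0\quad\Longrightarrow\quad|\re p|\leq\tan\beta\,|\im p| ,
\end{equation}
for every $j$, every $\theta\in\overline{\omega_j}$ and every real vector $\xi\neq0$ tangent to $\Su$ at $\theta$.

For an isotropic material with Lam\'e moduli $\ell,\mu$ we have
\[
\det Q(\theta,\zeta)=\mu^2(\ell+2\mu)(\zeta\cdot\zeta)^3 .
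\]
The roots are $p=\pm i|\xi|$, so \emph{condition \eqref{eq:roots} holds with $\beta=0$ for all piecewise isotropic bodies}, whatever the contrast between the phases.

\medskip
To include time-harmonic waves in the beam, we fix a real function $q\in L^\infty(\omega)$, which represents the density times the square of the frequency. For the cone we always take $q=0$. A \emph{solution} is an admissible field $u$ such that
\begin{equation}\label{eq:weak}
\int_\Omega\left(\CC\nabla u\cdot\nabla\varphi-q\,u\cdot\varphi\right)=0
\end{equation}
for every admissible $\varphi$ which vanishes for $t$ outside a compact subset of $(0,\infty)$. No condition is imposed at $t=0$. A \emph{mode with exponent} $\lambda\in\C$ is a solution of the form
\[
e^{(\lambda+\kappa)t}\sum_{k=0}^{K}t^kv_k(\theta),\qquad v_k\in V .
\]
It is called \emph{decaying} if $\re\lambda<0$. In the cone, this means that the power of $|x|$ has real part larger than $-1/2$.

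By the \emph{data} we mean $\omega$, $\omega_j$, $V$, $\CC$, $q$ and $\beta$.

\begin{theo}[Finite vanishing rate]\label{theo:main}
Assume \eqref{eq:geom}--\eqref{eq:roots}, and let $T>0$ and $0<\eta<1-4\beta/\pi$. There exist $C,c>0$, depending only on the data, $T$ and $\eta$, with the following property. If $u\in L^2(\Omega)$ is a solution and, for some $\tau>0$,
\begin{equation}\label{eq:decay}
\|u\|_{L^2(\Omega_t)}=O(e^{-\tau t})\quad\hbox{as }t\to\infty,
\end{equation}
then
\begin{equation}\label{eq:main}
\|u\|_{L^2(\Omega_T)}\leq Ce^{-c\tau^\eta}\|u\|_{L^2(\Omega)} .
\end{equation}
In particular, if \eqref{eq:decay} holds for every $\tau$, then $u\equiv0$ in $\Omega$.
\end{theo}

\begin{theo}[Completeness of the decaying modes]\label{theo:static}
Assume \eqref{eq:geom}--\eqref{eq:roots} and $q=0$. Let $u$ be a solution, in the cone or in the beam, with $\widehat{\nabla u}\in L^2(\Omega)$. Then there are finite sums $u_n$ of decaying modes such that
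\[
\int_\Omega|\widehat{\nabla u}-\widehat{\nabla u_n}|^2\to0 .
\]
\end{theo}

\begin{theo}[Completeness of the guided modes]\label{theo:guided}
Assume \eqref{eq:geom}--\eqref{eq:roots}, and let $\Omega$ be a beam. As $m$ ranges over all modes, the pairs $(m,\partial_{x_3}m)|_{x_3=0}$ span a dense subspace of $V\times L^2(\omega,\C^3)$.
\end{theo}

\begin{rem}
For isotropic bodies every $\eta<1$ is allowed in \eqref{eq:main}. This is nearly optimal. Indeed, a beam has modes $e^{\lambda x_3}v$ with $\tau=-\re\lambda$ arbitrarily large, and for them $\|u\|_{L^2(\Omega_T)}=e^{-\tau T}\|u\|_{L^2(\Omega)}$.
\end{rem}

\begin{rem}
The validity of \eqref{eq:roots} for some $\beta<\pi/4$ is an open condition on $\CC$. For a beam which is transversely isotropic about its axis, it reduces to $c_{11}c_{33}>c_{13}^2+2c_{13}c_{44}$ in Voigt's notation. We do not know whether it can be removed. Our results concern exact cones and beams, with $\CC$ independent of $t$, and we do not claim that the modes form a basis.
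\end{rem}

\section{Transformation to an operator pencil}\label{sec:pencil}

From now on $C$ and $c$ denote positive constants which may change from line to line. Let $v=e^{-\kappa t}u$ and
\[
Dv=\nabla_{\Su}v+(\partial_tv+\kappa v)\otimes\nu,\qquad \E v=\widehat{Dv}.
\]
In both geometries,
\begin{equation}\label{eq:change}
\nabla u=e^{3\kappa t}Dv,\qquad dx=e^{-6\kappa t}dt\,d\theta,\qquad |u|^2dx=e^{-4\kappa t}|v|^2dt\,d\theta .
\end{equation}
Hence the $L^2$ norm of the strain is preserved, and \eqref{eq:weak} becomes
\begin{equation}\label{eq:cyl}
\int_0^\infty\!\!\int_\omega\left(\CC\,\E v\cdot\E\varphi-q\,v\cdot\varphi\right)=0 .
\end{equation}
The coefficients of this equation do not depend on $t$. We keep the words solution and mode for the transformed fields. Thus a mode is now $e^{\lambda t}$ times a polynomial in $t$ with coefficients in $V$.

Let $I$ be a bounded interval. Each $I\times\omega_j$ corresponds to a bounded Lipschitz domain of $\R^3$, where Korn's second inequality holds \cite{Nitsche}. Summing over $j$, we get
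\begin{equation}\label{eq:korn}
\|v\|_{H^1(I\times\omega)}\leq C\left(\|\E v\|_{L^2(I\times\omega)}+\|v\|_{L^2(I\times\omega)}\right).
\end{equation}
If $v$ is a solution, we test \eqref{eq:cyl} with $\chi(t)^2\overline v$, where $\chi$ is a cut-off function. By \eqref{eq:convex} and \eqref{eq:korn} we obtain
\begin{equation}\label{eq:cacc}
\|v\|_{H^1(I\times\omega)}\leq C\|v\|_{L^2(I'\times\omega)},\qquad I\Subset I'\subset(0,\infty).
\end{equation}
The constants in \eqref{eq:korn} and \eqref{eq:cacc} do not change when the intervals are translated.

For $\lambda\in\C$ and $v,w\in V$, define $\E_\lambda v=e^{-\lambda t}\E(e^{\lambda t}v)$ and
\[
a_\lambda(v,w)=\langle\A(\lambda)v,w\rangle=\int_\omega\left(\CC\,\E_\lambda v\cdot\E_{-\lambda}w-q\,v\cdot w\right).
\]
Then $\A(\lambda):V\to V'$ is a quadratic polynomial in $\lambda$, and
\begin{equation}\label{eq:sym}
a_\lambda(v,w)=a_{-\lambda}(w,v).
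\end{equation}

\begin{prop}\label{prop:basic}
For $r\geq1$, $|\lambda|\leq2r$ and $v\in V$ we have
\begin{gather}
\|\A(\lambda)v\|_{r,*}\leq C\|v\|_r,\label{eq:bound}\\
\|v\|_r\leq C\|\A(\lambda)v\|_{r,*}+Cr\|v\| .\label{eq:garding}
\end{gather}
There exist $\gamma\in(\pi/4,\pi/2)$ and $r_0\geq1$ such that $\A(\lambda)$ is invertible in
\[
\Lambda=\{|\lambda|\geq r_0,\ |\im\lambda|\geq\tan\gamma\,|\re\lambda|\},
\]
and
\begin{equation}\label{eq:sector}
\|v\|_{|\lambda|}\leq C\|\A(\lambda)v\|_{|\lambda|,*},\qquad\lambda\in\Lambda .
\end{equation}
Every $\A(\lambda)$ is a Fredholm operator of index zero, and $\A^{-1}$ is meromorphic in $\C$.
\end{prop}

\begin{proof}
Estimate \eqref{eq:bound} is immediate. Applying \eqref{eq:korn} to $e^{ist}v$, $s\in\R$, we find
\begin{equation}\label{eq:kornpar}
\|\nabla_{\Su}v\|^2+s^2\|v\|^2\leq C\|\E_{is}v\|^2+C\|v\|^2 .
\end{equation}
Since $|\E_\lambda v-\E_0v|\leq|\lambda||v|$, the case $s=0$ and \eqref{eq:convex} give
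\[
\re a_\lambda(v,\overline v)\geq c\|v\|_r^2-Cr^2\|v\|^2 .
\]
This proves \eqref{eq:garding}. It also gives the Fredholm property, by the Lax--Milgram lemma and the compactness of the embedding $V\subset L^2$.

For large $|s|$, \eqref{eq:kornpar} gives $a_{is}(v,\overline v)\geq c\|v\|_{|s|}^2$. If $\im\lambda=s$ and $|\re\lambda|\leq|s|$, then
\[
|a_\lambda(v,\overline v)-a_{is}(v,\overline v)|\leq C\,\frac{|\re\lambda|}{|s|}\,\|v\|_{|s|}^2 .
\]
Thus $a_\lambda$ is uniformly coercive in $\Lambda$ if $\gamma$ is close to $\pi/2$ and $r_0$ is large. This proves \eqref{eq:sector}. The last assertion is the analytic Fredholm theorem.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $\eta$ be as in Theorem \ref{theo:main}. We fix angles $\beta_1,\beta_2$ with
\begin{equation}\label{eq:angles}
\beta<\beta_1<\beta_2<\tfrac\pi4(1-\eta),
\end{equation}
and we set
\[
Z=\{z\in\C : \tfrac12\leq|z|\leq2,\ |\im z|\geq\tan\beta_1\,|\re z|\}.
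\]

\begin{prop}[Localization near $\Sigma$]\label{prop:loc}
There exist $L,r_1,C\geq1$ such that, for $r\geq r_1$, $z\in Z$ and $v\in V$,
\begin{equation}\label{eq:loc}
\|v\|_r\leq C\|\A(rz)v\|_{r,*}+Cr\|v\|_{L^2(\Sigma_r)},
\end{equation}
where $\Sigma_r=\{\theta\in\omega : \dist(\theta,\Sigma)<3L/r\}$.
\end{prop}

\begin{proof}
Let $h=L/r$, with $L\geq1$ to be chosen. The constants $C,c$ in this proof do not depend on $L$.

Let $\theta_0\in\omega\setminus\Sigma_r$, so that $B_{3h}(\theta_0)$ is contained in some $\omega_j$. We claim that, for $r\geq r_1(L)$ and for every $f\in V$ supported in $\overline{B_h(\theta_0)}$, there is $w\in V$ supported in $\overline{B_{2h}(\theta_0)}$ with
\begin{equation}\label{eq:local}
a_{rz}(f,w)=\|f\|_r^2,\qquad\|w\|_r\leq C\|f\|_r .
\end{equation}

We use the orthogonal projection onto the tangent plane at $\theta_0$ as a chart. On this plane consider the form
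\[
a^0(f,w)=\int\CC(\theta_0)\big(\nabla f+rz\,f\otimes\nu(\theta_0)\big)\cdot\big(\nabla w-rz\,w\otimes\nu(\theta_0)\big).
\]
Its Fourier symbol is $Q(\theta_0,\xi-irz\,\nu(\theta_0))$. The matrix $Q(\theta,\xi-i\rho z\,\nu(\theta))$ is invertible whenever $\theta\in\overline{\omega_j}$, $z\in Z$, $\rho\geq0$, and $\xi$ is a tangent vector with $|\xi|^2+\rho^2=1$. This follows from \eqref{eq:convex} if $\xi=0$ or $\rho=0$, and from \eqref{eq:roots} otherwise. By compactness and homogeneity,
\[
|Q(\theta_0,\xi-irz\,\nu(\theta_0))^{-1}|\leq C(|\xi|^2+r^2)^{-1}.
\]
Plancherel's theorem then gives a field $w$ on the plane with $\|w\|_r\leq1$ and $|a^0(f,w)|\geq c\|f\|_r$. We multiply $w$ by a cut-off function which equals one on $B_h(\theta_0)$, vanishes outside $B_{2h}(\theta_0)$ and has gradient at most $C/h\leq Cr$. This does not change $a^0(f,w)$, and it increases $\|w\|_r$ at most by a factor $C$. For fields supported in $\overline{B_{2h}(\theta_0)}$, the uniform continuity of $\CC$ on $\omega_j$ gives
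\[
|a_{rz}(f,w)-a^0(f,w)|\leq o(1)\|f\|_r\|w\|_r
\]
as $r\to\infty$ with $L$ fixed, uniformly in $\theta_0$ and $z$. After multiplying $w$ by a scalar, we obtain \eqref{eq:local}.

Now let $\{\theta_k\}$ be a maximal $h/2$-separated subset of $\omega\setminus\Sigma_r$. The sets $B_{2h}(\theta_k)$ have bounded overlap. Let $0\leq\psi_k\leq1$ be supported in $B_h(\theta_k)$, equal to one on $B_{h/2}(\theta_k)$, and such that $|\nabla_{\Su}\psi_k|\leq C/h$. Let $w_k$ be given by \eqref{eq:local} for $f=\psi_kv$, and put $P^2=\sum_k\|\psi_kv\|_r^2$. By the product rule,
\[
|a_{rz}(\psi_kv,w_k)-a_{rz}(v,\psi_kw_k)|\leq\frac CL\Big(\int_{B_h(\theta_k)}|\nabla_{\Su}v|^2+r^2|v|^2\Big)^{\frac12}\|w_k\|_r .
\]
Moreover, $\|\sum_k\psi_kw_k\|_r\leq CP$. Summing over $k$, we get
\[
P^2\leq C\left(\|\A(rz)v\|_{r,*}+L^{-1}\|v\|_r\right)P .
\]
Since $r\|v\|_{L^2(\omega\setminus\Sigma_r)}\leq P$, estimate \eqref{eq:garding} yields
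\[
\|v\|_r\leq C\|\A(rz)v\|_{r,*}+CL^{-1}\|v\|_r+Cr\|v\|_{L^2(\Sigma_r)} .
\]
We conclude by choosing $L$ large.
\end{proof}

\begin{prop}[Count of dimensions]\label{prop:count}
For every large $r$ there are closed subspaces $V_r^{(1)},V_r^{(2)}$ of $V$, with
\[
\operatorname{codim}V_r^{(1)}\leq Cr,\qquad\operatorname{codim}V_r^{(2)}\leq Cr^2,
\]
such that the inequality
\[
\|v\|_r\leq C\|\A(rz)v\|_{r,*}
\]
holds for $v\in V_r^{(1)}$, $z\in Z$, and for $v\in V_r^{(2)}$, $|z|\leq2$. The constant $C$ does not depend on $r$.
\end{prop}

\begin{proof}
Let $E\subset\omega$ and $\delta=\varepsilon/r$, with $\varepsilon\in(0,1)$. Take a maximal $\delta$-separated subset of $E$. The corresponding sets $B_\delta$ cover $E$ with bounded overlap. Their number $n$ is at most $C\delta^{-2}$ times the area of the $\delta$-neighbourhood of $E$ in $\Su$.

Fix bounded linear extension operators $H^1(\omega_j)\to H^1(\Su)$. We require that the extension of each $v|_{\omega_j}$ have mean zero on each of the sets $B_\delta$. These are at most $3Jn$ continuous linear conditions. Under them, Poincar\'e's inequality gives
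\[
r\|v\|_{L^2(E)}\leq Cr\delta\|v\|_1\leq C\varepsilon\|v\|_r .
\]
We fix $\varepsilon$ so small that this term can be absorbed in \eqref{eq:garding} and in \eqref{eq:loc}.

The choice $E=\omega$ gives $V_r^{(2)}$. The choice $E=\Sigma_r$ gives $V_r^{(1)}$. Indeed, $\Sigma$ is a finite union of Lipschitz curves, so the $\delta$-neighbourhood of $\Sigma_r$ has area at most $C/r$.
\end{proof}

\begin{prop}[Propagation of invertibility]\label{prop:det}
Let $G\subset\C$ be a bounded domain, $K\subset G$ a compact set, $z_0\in G$ and $M,N\geq1$. Let $X,Y$ be infinite-dimensional Hilbert spaces, and let $A(z):X\to Y$, $z\in G$, be a holomorphic family of Fredholm operators of index zero. Assume that $A(z_0)$ is invertible and that
\[
\|A(z)\|\leq M,\qquad\|A(z_0)^{-1}\|\leq M,\qquad\|x\|_X\leq M\|A(z)x\|_Y
\]
for all $z\in G$ and all $x$ in a closed subspace $X_0$ of codimension at most $N$. Then every holomorphic function $U:G\to X$ satisfies
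\begin{equation}\label{eq:det}
\sup_K\|U\|_X\leq e^{CN}\sup_G\|AU\|_Y,
\end{equation}
where $C$ depends only on $G$, $K$, $z_0$ and $M$.
\end{prop}

\begin{proof}
We may assume that $N$ is an integer, that $X_0$ has codimension exactly $N$, and that $K$ is connected and contains $z_0$. For an operator $B$, let
\[
\sigma_j(B)=\inf_{\dim E=j}\ \max_{x\in E,\ \|x\|=1}\|Bx\| .
\]
For a square matrix these are the singular values, in increasing order. Define
\[
\phi(z)=\sum_{j=1}^N\log\frac{\sigma_j(A(z))}{M}\in[-\infty,0].
\]
Then $\phi(z_0)\geq-2N\log M$. Since every term of the sum is nonpositive, we also have
\begin{equation}\label{eq:phi}
\|x\|_X\leq e^{-\phi(z)}\|A(z)x\|_Y\qquad\hbox{whenever }\phi(z)>-\infty .
\end{equation}

We first compare $\phi$ locally with a subharmonic function. By Cauchy's estimates there is $\rho>0$, depending only on $G$, $K$ and $M$, with the following property. If $\dist(z_1,K)\leq\rho$, then $\overline{D(z_1,3\rho)}\subset G$ and $\|A(z)-A(z_1)\|\leq1/(2M)$ on this disc.

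Fix such a point $z_1$. The subspace $Y_0=A(z_1)X_0$ is closed, and it has codimension $N$ because the index is zero. Write $A(z)$ in blocks with respect to $X=X_0\oplus X_0^\perp$ and $Y=Y_0\oplus Y_0^\perp$. In $D(z_1,3\rho)$ the block $A_{00}$ is invertible, with $\|A_{00}^{-1}\|\leq2M$. Setting $S=A_{11}-A_{10}A_{00}^{-1}A_{01}$, we have
\[
A=\begin{pmatrix}A_{00}&0\\A_{10}&I\end{pmatrix}
\begin{pmatrix}I&0\\0&S\end{pmatrix}
\begin{pmatrix}I&A_{00}^{-1}A_{01}\\0&I\end{pmatrix}.
\]
In fixed orthonormal bases, $S$ is a holomorphic $N\times N$ matrix. The outer factors, their inverses and $S$ are all bounded in terms of $M$. Hence, for $j\leq N$, the numbers $\sigma_j(A)$, $\min\{1,\sigma_j(S)\}$ and $\sigma_j(S)$ are comparable, with constants depending only on $M$. It follows that
\[
\log|\det S|-CN\leq\phi\leq\log|\det S|+CN\qquad\hbox{in }D(z_1,3\rho).
\]
Since $\log|\det S|$ is subharmonic,
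\begin{equation}\label{eq:submean}
\frac1{9\pi\rho^2}\int_{D(z_1,3\rho)}\phi\geq\phi(z_1)-CN .
\end{equation}

For $z\in K$, let $\Phi(z)$ be the mean of $\phi$ on $D(z,\rho)$. Since $\phi\leq0$, estimate \eqref{eq:submean} with $z_1=z_0$ gives $\Phi(z_0)\geq-CN$. Let $z,z'\in K$ with $|z-z'|\leq\rho$, and choose $z_1\in D(z,\rho)$ such that $\phi(z_1)\geq\Phi(z)$. Then $D(z',\rho)\subset D(z_1,3\rho)$, and \eqref{eq:submean} gives
\[
\Phi(z')\geq9\Phi(z)-CN .
\]
Every point of $K$ can be reached from $z_0$ in a number of such steps which is bounded in terms of $K$ and $\rho$. Therefore $\Phi\geq-CN$ on $K$.

Finally, $\log\|U\|_X$ is subharmonic. By \eqref{eq:phi}, for $z\in K$ we obtain
\[
\log\|U(z)\|_X\leq\log\sup_G\|AU\|_Y-\Phi(z),
\]
and \eqref{eq:det} follows.
\end{proof}

\begin{prop}[Growth in a half disc]\label{prop:growth}
There exist $b>1$, $R\geq r_0$ and $\tau_0,C>0$, depending only on the data and on $\eta$, with the following property. Fix a sign $\pm$ and let $\tau\geq\tau_0$. Let $U$ be a $V$-valued holomorphic function in $\{|\lambda|<\tau,\ \pm\re\lambda>0\}$, with $\|\A(\lambda)U(\lambda)\|_{1,*}\leq1$. Then
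\begin{equation}\label{eq:growth}
\log\|U(\lambda)\|_1\leq C+C\tau^{\eta(1-b)}|\lambda|^b
\end{equation}
for $R\leq|\lambda|\leq\tau^\eta$ and $|\arg(\pm\lambda)|\leq\gamma$.

If the hypotheses hold in the whole half plane $\{\pm\re\lambda>0\}$, then $\|U(\lambda)\|_1\leq C$ at all its points with $|\lambda|\geq R$.
\end{prop}

\begin{proof}
The preceding estimates are unchanged when $\lambda$ is replaced by $-\lambda$, so we take the sign $+$. Let $R$ be large and $R\leq r\leq\tau/2$. We apply Proposition \ref{prop:det} to $A(z)=\A(rz)$ and to $U(rz)$, with $X=(V,\|\cdot\|_r)$ and $Y=(V',\|\cdot\|_{r,*})$. By Propositions \ref{prop:basic} and \ref{prop:count}, in each of the following applications $M$ is independent of $r$.

We first take $G=\{\frac12<|z|<2,\ \re z>0\}$, $z_0=e^{i\gamma}$ and $X_0=V_r^{(2)}$. With $K$ an arc of the unit circle, we obtain
\begin{equation}\label{eq:order2}
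\log\|U(\lambda)\|_1\leq C|\lambda|^2,\qquad R\leq|\lambda|\leq\tau/2,\quad|\arg\lambda|\leq\gamma .
\end{equation}
Next we take $G=\{\frac12<|z|<2,\ \beta_1<\arg z<\frac\pi2\}$, $z_0=e^{i\gamma}$ and $X_0=V_r^{(1)}$, and we do the same in the conjugate domain. We obtain
\begin{equation}\label{eq:order1}
\log\|U(\lambda)\|_1\leq C|\lambda|,\qquad R\leq|\lambda|\leq\tau/2,\quad\beta_2\leq|\arg\lambda|\leq\gamma .
\end{equation}

We now use the maximum principle twice. Let $a=2/(1-\eta)$. By \eqref{eq:angles}, $a\beta_2<\pi/2$, so that $\re\lambda^a\geq c|\lambda|^a$ for $|\arg\lambda|\leq\beta_2$. By \eqref{eq:order2} and \eqref{eq:order1}, the inequality
\[
\log\|U(\lambda)\|_1\leq C+C\re\lambda+C\tau^{2-a}\re\lambda^a
\]
holds on the boundary of $\{R<|\lambda|<\tau/2,\ |\arg\lambda|<\beta_2\}$. Its right hand side is harmonic, so it also holds inside. The last term is bounded for $|\lambda|\leq\tau^\eta$. Choosing $\tau_0$ so that $R<\tau^\eta\leq\tau/2$ for $\tau\geq\tau_0$, and recalling \eqref{eq:order1}, we get
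\begin{equation}\label{eq:type}
\log\|U(\lambda)\|_1\leq C|\lambda|,\qquad R\leq|\lambda|\leq\tau^\eta,\quad|\arg\lambda|\leq\gamma .
\end{equation}

Fix $b\in(1,\pi/(2\gamma))$. On the rays $\arg\lambda=\pm\gamma$ we have $\|U\|_1\leq C$ by \eqref{eq:sector}. Together with \eqref{eq:type}, this gives
\[
\log\|U(\lambda)\|_1\leq C+C\tau^{\eta(1-b)}\re\lambda^b
\]
on the boundary of $\{R<|\lambda|<\tau^\eta,\ |\arg\lambda|<\gamma\}$, and hence inside. This proves \eqref{eq:growth}.

For the last assertion we let $\tau\to\infty$ in \eqref{eq:growth}, and we use \eqref{eq:sector} where $|\arg\lambda|\geq\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We may assume that $\|u\|_{L^2(\Omega)}=1$. We may also assume that $\tau$ is large, since for bounded $\tau$ the estimate follows by increasing $C$. Let $v=e^{-\kappa t}u$, $\tau'=\tau-1$ and $\sigma=(\tau')^\eta$.

\medskip
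\textit{Step 1. The Laplace transform.}
By \eqref{eq:decay}, \eqref{eq:change} and \eqref{eq:cacc}, the $H^1$ norm of $v$ on $(t,t+1)\times\omega$ is $O(e^{-\tau't})$. Let $\chi$ be a smooth function with $\chi=0$ for $t\leq T/4$ and $\chi=1$ for $t\geq T/2$. Then
\[
W(\lambda)=\int_\R e^{-\lambda t}\chi(t)v(t)\,dt
\]
is holomorphic for $\re\lambda>-\tau'$, with values in $V$. For these $\lambda$ and for $w\in V$, the decay of $v$ allows us to test \eqref{eq:cyl} with $\chi e^{-\lambda t}w$. We find $\A(\lambda)W(\lambda)=F(\lambda)$, where
\[
\langle F(\lambda),w\rangle=\int_\R\!\int_\omega\chi'e^{-\lambda t}\big(\CC(v\otimes\nu)\cdot\E_{-\lambda}w-\CC\,\E v\cdot(w\otimes\nu)\big).
\]
The function $F$ is entire. Using \eqref{eq:cacc} on the support of $\chi'$, we obtain
\begin{equation}\label{eq:F}
|\langle F(\lambda),w\rangle|\leq Ce^{-\frac T2\re\lambda}\|w\|_{1+|\lambda|},\qquad\re\lambda\leq0 .
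\end{equation}
The constant here does not involve the one implicit in \eqref{eq:decay}.

\medskip
\textit{Step 2. Bounds on a contour.}
The formula $W=\A^{-1}F$ continues $W$ holomorphically to a neighbourhood of $\Lambda$. By \eqref{eq:sector} and \eqref{eq:F},
\begin{equation}\label{eq:Wrays}
\|W(\lambda)\|\leq C|\lambda|^{-1}e^{-\frac T2\re\lambda},\qquad\lambda\in\Lambda,\quad\re\lambda\leq0 .
\end{equation}
Let $\varepsilon\in(0,1)$, to be chosen independently of $\tau$, and assume that $\tau$ is so large that $\varepsilon\sigma\geq R$. Let $\Gamma$ be the contour formed by the arc $\{|\lambda|=\varepsilon\sigma,\ |\arg(-\lambda)|\leq\gamma\}$ and the two rays $\{|\lambda|\geq\varepsilon\sigma,\ \arg(-\lambda)=\pm\gamma\}$, oriented upwards.

By \eqref{eq:F}, Proposition \ref{prop:growth} applies, in the left half disc of radius $\tau'$, to a fixed multiple of $e^{T\lambda/2}W(\lambda)/(1-\lambda)$. Using \eqref{eq:growth} on the arc and \eqref{eq:Wrays} on the rays, we get
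\begin{equation}\label{eq:Wgamma}
\|W(\lambda)\|\leq C|\lambda|\exp\left(C\varepsilon^b\sigma-\tfrac T2\re\lambda\right),\qquad\lambda\in\Gamma,
\end{equation}
with $C$ independent of $\varepsilon$ and $\tau$.

\medskip
\textit{Conclusion.}
By Plancherel's theorem, $\chi v$ is the limit in $L^2(\R\times\omega)$ of
\[
\frac1{2\pi i}\int_{-in}^{in}e^{\lambda t}W(\lambda)\,d\lambda
\]
as $n\to\infty$. The function $W$ is holomorphic between the imaginary axis and $\Gamma$. For $t\geq T$, the integrals over the two arcs of radius $n$ which join these curves tend to zero, by \eqref{eq:Wrays} and Jordan's lemma. Hence, for almost every $t\geq T$,
\[
v(t)=\frac1{2\pi i}\int_\Gamma e^{\lambda t}W(\lambda)\,d\lambda .
\]
On $\Gamma$ we have $\re\lambda\leq-|\lambda|\cos\gamma$ and $(t-\frac T2)|\lambda|\geq\frac14T|\lambda|+\frac14t\varepsilon\sigma$. Therefore \eqref{eq:Wgamma} gives
\[
\|v(t)\|\leq C\exp\left(C\varepsilon^b\sigma-\tfrac14t\varepsilon\sigma\cos\gamma\right).
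\]
Since $b>1$, we can fix $\varepsilon$ with $C\varepsilon^{b-1}\leq\frac18T\cos\gamma$. Then $\|v(t)\|\leq Ce^{-c\sigma t}$ for almost every $t\geq T$. Integrating and using \eqref{eq:change}, we obtain \eqref{eq:main}.

If \eqref{eq:decay} holds for every $\tau$, then $u=0$ in $\Omega_T$. As $T>0$ is arbitrary, $u\equiv0$.
\end{proof}

\section{Completeness of the modes}\label{sec:complete}

Both completeness theorems follow from the last assertion of Proposition \ref{prop:growth} by duality. We begin with the usual link between orthogonality to modes and absence of poles.

\begin{prop}[Removal of poles]\label{prop:poles}
Let $f_0,f_1\in V'$ and $\lambda_0\in\C$. Assume that
\[
\langle f_0,m(0)\rangle+\langle f_1,\partial_tm(0)\rangle=0
\]
for every mode $m$ with exponent $\lambda_0$. Then $\A(\lambda)^{-1}(f_0-\lambda f_1)$ is holomorphic at $-\lambda_0$.
\end{prop}

\begin{proof}
Let $f\in V'$ and let $k\geq0$ be an integer. Integrating over a small circle about $\lambda_0$, set
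\[
m(t)=\oint(\lambda-\lambda_0)^ke^{\lambda t}\A(\lambda)^{-1}f\,d\lambda .
\]
This is $e^{\lambda_0t}$ times a polynomial. For a test field $\varphi$, the left hand side of \eqref{eq:cyl} with $v=m$ equals
\[
\oint(\lambda-\lambda_0)^k\Big\langle f,\int e^{\lambda t}\varphi\,dt\Big\rangle d\lambda=0 .
\]
So $m$ is a mode. By the hypothesis and \eqref{eq:sym},
\begin{align*}
0&=\oint(\lambda-\lambda_0)^k\langle f_0+\lambda f_1,\A(\lambda)^{-1}f\rangle\,d\lambda\\
&=\oint(\lambda-\lambda_0)^k\langle f,\A(-\lambda)^{-1}(f_0+\lambda f_1)\rangle\,d\lambda .
\end{align*}
Since $f$ and $k$ are arbitrary, the principal part of $\A(-\lambda)^{-1}(f_0+\lambda f_1)$ at $\lambda_0$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:static}]
We may assume that $u$ is real. Let $v=e^{-\kappa t}u$. We endow the space of square integrable symmetric matrix fields on $(0,\infty)\times\omega$ with the scalar product defined by $\CC$. Let $e$ be the component of $\E v$ orthogonal to the strains $\E m$ of all decaying modes. The set of these modes is invariant under conjugation, so $e$ is real. We have to prove that $e=0$. Put
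\[
\mathcal B(\varphi)=\int_0^\infty\!\!\int_\omega\CC e\cdot\E\varphi .
\]
This functional is bounded on $H^1((0,\infty);V)$. It vanishes on fields with compact support in $(0,\infty)$, because $e$ is a limit of strains of solutions. Hence there is a real functional $g\in V'$ such that
\begin{equation}\label{eq:g}
\mathcal B(\varphi)=\langle g,\varphi(0)\rangle,\qquad\varphi\in H^1((0,\infty);V).
\end{equation}
In particular, $\langle g,m(0)\rangle=0$ for every decaying mode $m$. Let
\[
U(\lambda)=\A(\lambda)^{-1}g,\qquad H(\lambda)=\langle g,U(\lambda)\rangle .
\]

\textit{Step 1. The function $H$ is a polynomial in $1/\lambda$.}
By Proposition \ref{prop:poles}, $U$ is holomorphic for $\re\lambda>0$. By Proposition \ref{prop:growth}, it is bounded there for $|\lambda|\geq R$.

The operator $\A(is)$ is invertible for real $s\neq0$. Indeed, an element $w$ of its kernel satisfies $\E_{is}w=0$, so that $e^{ist}w$ represents a rigid displacement. The dependence on $t$ of such a field is a combination of $1$ and $t$ in the beam, and of $e^{-t/2}$ and $e^{-3t/2}$ in the cone. Hence $w=0$.

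By \eqref{eq:sym}, $H$ is even. It is therefore a meromorphic function which is bounded at infinity and has no pole except possibly at $0$.

\medskip
\textit{Step 2. We have $g=0$.}
For real $s\neq0$ we have $U(-is)=\overline{U(is)}$. Consequently
\[
H(is)=\langle g,\overline{U(is)}\rangle=\int_\omega\CC\,\E_{is}U(is)\cdot\overline{\E_{is}U(is)}\geq0 .
\]
Let $I_n=\{1/n<|s|<n\}$ and $\varphi_n(t)=\int_{I_n}e^{ist}U(is)\,ds$. Then $\varphi_n\in H^1(\R;V)$ and, by Plancherel's theorem,
\[
\int_\R\!\int_\omega\CC\,\E\varphi_n\cdot\overline{\E\varphi_n}=2\pi\int_{I_n}H(is)\,ds .
\]
From \eqref{eq:g} and the Cauchy--Schwarz inequality we get
\[
\int_{I_n}H(is)\,ds=\mathcal B(\varphi_n)\leq C\|e\|_{L^2}\Big(\int_{I_n}H(is)\,ds\Big)^{\frac12}.
\]
Thus $H(is)$ is integrable on $\R$. A polynomial in $1/s$ with this property is zero. It follows that $\E_{is}U(is)=0$, and so $g=\A(is)U(is)=0$.

\medskip
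\textit{Conclusion.}
Let $\mathcal R$ be the space of fields on $\R\times\omega$ with values in $V$ which represent rigid displacements. It is invariant under translations in $t$. A rigid displacement which takes values in $V$ on an interval belongs to $\mathcal R$, since it is analytic in $t$. Hence \eqref{eq:korn} and the usual compactness argument give fields $\rho_n\in\mathcal R$ with
\[
\|v-\rho_n\|_{L^2((n,n+1)\times\omega)}\leq C\|\E v\|_{L^2((n,n+1)\times\omega)}\to0 .
\]
Let $\chi$ be a smooth function with $\chi=1$ for $t\leq0$ and $\chi=0$ for $t\geq1$. The strains of the fields $\chi(t-n)(v-\rho_n)$ converge to $\E v$ in $L^2$. Translating these fields slightly towards negative $t$ and mollifying in $t$, we see that $\E v$ is a limit of strains of elements of $H^1((0,\infty);V)$. By \eqref{eq:g} and Step 2,
\[
\int_0^\infty\!\!\int_\omega\CC e\cdot e=\mathcal B(v)=0 .
\]
Thus $e=0$, and the theorem follows from \eqref{eq:change}.
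\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:guided}]
Let $(f_0,f_1)\in V'\times L^2(\omega,\C^3)$ annihilate all the pairs in the statement. By Proposition \ref{prop:poles}, the function $U(\lambda)=\A(\lambda)^{-1}(f_0-\lambda f_1)$ is entire. We apply Proposition \ref{prop:growth} to a multiple of $U(\lambda)/(1\pm\lambda)$ in the half plane $\{\pm\re\lambda>0\}$. This gives $\|U(\lambda)\|_1\leq C(1+|\lambda|)$ in $\C$, so $U$ is a polynomial.

On the imaginary axis, \eqref{eq:sector} gives
\[
|s|\,\|U(is)\|\leq C\|f_0-isf_1\|_{|s|,*}\leq C\left(\|f_0\|_{1,*}+\|f_1\|\right),\qquad|s|\geq r_0 .
\]
Hence $U\equiv0$, and $f_0-\lambda f_1=0$ in $V'$ for every $\lambda$. Since $V$ is dense in $L^2$, we conclude that $f_0=0$ and $f_1=0$.
\end{proof}

\end{document}
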